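\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\title{Probability of color tube fission with surface oscillations of finite amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The probability of fission of an oscillating color tube is obtained beyond the approximation quadratic in the oscillations. For radial and bending waves of any wavelength we find the quartic term of the tunneling exponent and the one-loop correction to the pre-exponential factor. For bending waves these corrections contain no new parameter. The probability is also found at arbitrary amplitude in two cases: a running wave of any shape that meets a weak wave, and a tube in any motion that is smooth on the scale of the critical gap. The results are then applied to fission at $n$ points.
\end{abstract}

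\section{Introduction}

A color tube of tension $\rho$ breaks by creating two walls of mass $M$ with true vacuum between them. In Euclidean time the walls run around a hole of radius $R=M/\rho$. For an unexcited tube the probability per unit length and time is $P_0\propto e^{-B_0}$, where $B_0=\pi\rho R^2\gg1$ [3,4]. Hadron spectra are integrals of the fission probability over the world sheet [2], so one must know how this probability changes when the tube oscillates.

Gedalin [1] calculated the correction of order $a^2$ to the exponent and to the pre-exponential factor, for a radial oscillation of amplitude $a$ treated as a prescribed field. Monin and Voloshin [4--6] included the bending (Goldstone) oscillations with the action truncated at second order, and obtained the thermal and collision-induced rates. Carragher and March-Russell [7] studied the exponent in a coherent wave of a field of mass $\kappa\ll1/R$, including the reflection of the wave and the deformation of the hole. Related exponents for an oscillating false vacuum are given in [8].

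The oscillations become important when $B_0a^2\sim1$. We write
\begin{equation}
\ln(P/P_0)=-B_0(S_2+S_4)-\Sigma+O(B_0a^6,\,a^4,\,a^2/B_0), \label{main}
\end{equation}
where $S_2$ and $\Sigma$ are quadratic in the wave and $S_4$ is quartic. At $B_0a^2\sim1$ the terms $B_0S_4$ and $\Sigma$ are of the same order, so the pre-exponential correction has a meaning only together with the quartic term. We calculate both, with full account of the action of the walls on the wave. To our knowledge neither has been found before at general wavelength. We then remove the restriction to small amplitude.

Section 2 explains the method on the radial oscillations of [1]. In Section 3 the fission of a bent tube is reduced, without expansion in the amplitude, to a problem on the wall. Section 4 gives $S_4$ and $\Sigma$ for bending waves, Eqs.~(\ref{s4}) and (\ref{sig}). Section 5 gives the probability at large amplitude, Eqs.~(\ref{strong}) and (\ref{cov}). Fission at $n$ points is considered in Section 6.

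Throughout we use the thin wall approximation and set $R=1$. We follow the saddle point that is continuously connected with the circular hole. The waves are assumed to be entire functions, for example of bounded frequency.

\section{The probability of tunneling transition in a wave reflected by the walls}

We start with the effective theory of [1], a free field $\Theta$ of mass $\kappa$ that lives on the tube, but let $\Theta$ be dynamical. With a suitable normalization of $\Theta$ a hole has the weight $e^{-B_0S}$, where
\begin{equation}
\pi S=\mbox{length}-\mbox{area}+\tfrac12\int_{\rm out}[(\nabla\Theta)^2+\kappa^2\Theta^2].
\end{equation}
The action of the unbroken tube is subtracted. By unitarity $P$ is twice the imaginary part of the one-hole term of the forward amplitude per unit area [9]. In a coherent state with mean field $\Theta_0$, the difference $\Theta-\Theta_0$ must decrease at Euclidean infinity [10,7]. Variation of $\Theta$ gives zero normal derivative on the wall.

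Take polar coordinates around the fission point. Let $z=re^{i\theta}=x+i\tau$, $\partial=\partial/\partial z$, and let $\langle\dots\rangle$ be the average over $\theta$. Then
\begin{equation}
\Theta_0=\sum_n c_nI_n(\kappa r)e^{in\theta},\qquad
c_n=(2\partial/\kappa)^n\Theta_0,\quad c_{-n}=(2\bar\partial/\kappa)^n\Theta_0\quad(n\ge0),
\end{equation}
with the derivatives taken at the center. For a circular hole the reflected wave is $-\sum c_n(I_n'/K_n')K_n(\kappa r)e^{in\theta}$. Here and below the omitted argument is $\kappa$. The total field $\vartheta$ on the wall has harmonics $\vartheta_n=-c_n/\kappa K_n'$. Green's formula gives
\begin{equation}
S_2=-\langle\vartheta\,\partial_r\Theta_0\rangle=\sum_n\frac{I_n'}{K_n'}\,c_nc_{-n}. \label{m2}
\end{equation}
A prescribed field would give $-\kappa I_nI_n'$ in place of $I_n'/K_n'$. The ratio of the two tends to 2 for every $n\ne0$ as $\kappa\to0$, so the reflection is not a small effect. For the boost invariant oscillation $\Theta_0=aJ_0(\kappa\sqrt s)$, $s=t^2-x^2$, one has $c_nc_{-n}=(-1)^na^2J_n^2(\kappa\sqrt s)$.

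Now let the wall be $r=1+h(\theta)$, and define the center by $h_{\pm1}=0$. The length and area give $1+\sum(k^2-1)h_kh_{-k}$. A displacement of the wall removes a strip of the tube, so the on-shell field action changes by
\begin{equation}
-\Big\langle\delta h\,(1+h)\Big[\frac{\dot\vartheta^2}{(1+h)^2+\dot h^2}+\kappa^2\vartheta^2\Big]\Big\rangle , \label{had}
\end{equation}
where the dot is $d/d\theta$. Put $\Pi=\frac12(\dot\vartheta^2+\kappa^2\vartheta^2)$, $\Delta_k=1/(k^2-1)$ and $\Delta_{\pm1}=0$. The stationary point is $h_k=\Delta_k\Pi_k$, and hence
\begin{equation}
S_4=-\sum_k\Delta_k\Pi_k\Pi_{-k}. \label{m4}
\end{equation}

At fixed $h$ the integral over $\Theta$ is Gaussian, and its determinant does not depend on the wave. Therefore $\Sigma$ is $B_0$ times the one-loop average of the on-shell field action over $h$. We denote averages over fluctuations by $\av{\dots}$, so that $\av{h_kh_{-k}}=\Delta_k/2B_0$.

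To first order in $h$ the boundary condition reads $\partial_r\delta\Theta=\partial_\theta(h\dot\vartheta)-\kappa^2h\vartheta$. Its solution is
\begin{equation}
\delta\vartheta_m=N_m\sum_n(\kappa^2+mn)h_{m-n}\vartheta_n,\qquad N_m=-K_m/\kappa K_m' .
\end{equation}
Inserting this in (\ref{had}), we find the second order action
$-\sum\delta\vartheta_m\delta\vartheta_{-m}/N_m+\frac12\langle h^2(\dot\vartheta^2-\kappa^2\vartheta^2)\rangle$.
The determinant, the Jacobian for the center and the cubic terms in $h$ can only shift the mean of $h_0$, because they are rotation invariant. This shift and the last term above give multiples of $\langle\vartheta^2\rangle$ and $\langle\dot\vartheta^2\rangle$. Thus
\begin{equation}
\Sigma=\sum_n\vartheta_n\vartheta_{-n}\Big\{C_0+C_2n^2-\frac12\sum_mN_m\big[(\kappa^2+mn)^2\Delta_{m-n}-n^2\big]\Big\}. \label{msig}
\end{equation}
The inner sum converges. The constants $C_0$ and $C_2$ are the renormalized couplings of $\Theta^2$ and $\dot\Theta^2$ to the wall. They depend on the structure of the wall, and $C_2$ absorbs a logarithmic divergence. For bending waves the analogous constants will be fixed by Lorentz invariance and by the definition of $R$.

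\section{The effective action for fission of a bent tube}

Let the tube move in $d$ dimensions, with action $\rho\times$(area of the world sheet) $+M\times$(length of the wall). We write $X=(Z,\bar Z,\phi)$ and $X^2=Z\bar Z+\phi^2$, where $Z,\bar Z=x\pm i\tau$ and $\phi$ has $N=d-2$ components. We choose conformal coordinates $z,\bar z$ such that $\partial Z=\bar\partial\bar Z=1$. The general classical solution is then
\begin{equation}
X=A(z)+\bar A(\bar z),\quad A=\Big(z,\,-\!\int\! F'^2dz,\,F\Big),\quad
\bar A=\Big(-\!\int\! G'^2d\bar z,\,\bar z,\,G\Big). \label{sol}
\end{equation}
The induced metric is $\Omega\,dz\,d\bar z$ with $\Omega=1+2F'\cdot G'+F'^2G'^2$. These are the coordinates in which the long string is a free field [11]. Barred and unbarred quantities are independent complex variables.

In the far past the two wave trains are separated, with $z=x-t$ on one and $\bar z=x+t$ on the other. So $F$ and $G$ are the incoming fields. For a coherent state with profiles $f$ and $g$ we must take
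\begin{equation}
F=f(z)+\tilde F(z),\qquad G=g(\bar z)+\tilde G(\bar z),
\end{equation}
where $\tilde F$ and $\tilde G$ are analytic outside the hole and bounded at infinity.

The Polyakov Lagrangian obeys the identity
\begin{equation}
2\partial X\cdot\bar\partial X=2(\partial Z-1)(\bar\partial\bar Z-1)+2
-\frac{\partial(Z-2z,\bar Z-2\bar z)}{\partial(z,\bar z)}+2\partial\phi\cdot\bar\partial\phi .
\end{equation}
The first term vanishes in our gauge. The next two integrate to areas bounded by the wall, and the last is the Lagrangian of a free field.

Let the wall be the curve $z(\theta),\bar z(\theta)$, and put $D=-i\,d/d\theta$. The area inside the curve is $\pi\langle\bar zDz\rangle$. We describe the length of the wall by $\pi[\ell-\langle(DX)^2\rangle/\ell]$ with a constant einbein $\ell$. Applying Green's formula to the free field, we obtain
\begin{align}
S&=\ell+\big\langle(\bar Z-2\bar z)D(Z-2z)-2\bar zDz-\ell^{-1}DZ\,D\bar Z\big\rangle+S_\perp, \label{act}\\
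S_\perp&=-\big\langle\ell^{-1}(D\phi)^2+2G\cdot DF+2F\cdot Df-2G\cdot Dg\big\rangle, \label{perp}
\end{align}
with $\phi=F+G$. No expansion in the amplitude has been made.

Let us verify that (\ref{act}) gives the full nonlinear equations. The last two terms of (\ref{perp}) are contour integrals of analytic functions, so they do not depend on the curve. The variations of $\tilde F$ and $\tilde G$ together span all functions on a curve close to a circle. They give
\begin{equation}
D^2\phi=\ell D(F-G). \label{bc}
\end{equation}
When (\ref{bc}) holds, the remaining variation is
\begin{multline}
\delta S_\perp=2\langle\delta z\,F'\cdot DF-\delta\bar z\,G'\cdot DG\rangle
+\ell^{-2}\delta\ell\,\langle(D\phi)^2\rangle\\
+4\langle\tilde G\cdot D\delta g-\tilde F\cdot D\delta f\rangle . \label{var}
\end{multline}
Variation of $z$ and $\bar z$ in (\ref{act}) now gives $D(\bar Z-\bar z)=-F'^2Dz$ and $D(Z-z)=-G'^2D\bar z$. Thus the wall lies on the surface (\ref{sol}). Variation of $Z$ and $\bar Z$ extends (\ref{bc}) to all components:
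\begin{equation}
D^2X=\ell D(A-\bar A). \label{wall}
\end{equation}
Since $DA$ and $D\bar A$ are null, $(DX)^2$ is constant, and variation of $\ell$ sets it equal to $-\ell^2$. So (\ref{wall}) is the equation of a mass pulled by the string tension [12].

We have dropped terms at infinity. To see that this is correct, note that the last term of (\ref{var}) is the usual relation between the exponent of a coherent state amplitude and the emitted field [10]. Hence $S$ and the true exponent have the same derivatives with respect to $f$ and $g$. Both equal 1 at $f=g=0$.

Put $z=\sum z_ne^{in\theta}$ and $\bar z=\sum\bar z_ne^{-in\theta}$. The integral over $Z,\bar Z$ is Gaussian, with stationary point $Z_n=2\ell z_n/(n+\ell)$. It leaves
\begin{equation}
S=\ell+2\sum_nn\,\frac{n-\ell}{n+\ell}\,z_n\bar z_n+S_\perp . \label{red}
\end{equation}
We define the fission point to be $(z_0,\bar z_0)$. These two variables are held fixed, and $P$ is the probability per unit area of the $z$ plane. Another definition of the point would change $P$ by a total derivative.

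\section{The probability of fission beyond the quadratic approximation}

Let $f=\sum f_n(z-z_0)^n$ and $g=\sum g_n(\bar z-\bar z_0)^n$. First take a circle of radius $r$. For $n>0$ the harmonics on the wall are $F_n=f_nr^n$ and $G_{-n}=g_nr^n$. The others follow from (\ref{bc}), that is, from $(\ell+n)G_n=(\ell-n)F_n$. The first two terms of (\ref{perp}) cancel, and
\begin{equation}
S_\perp=4\sum_{n\ge1}n\,\frac{n-\ell}{n+\ell}\,r^{2n}f_n\cdot g_n,\qquad
S_2=4\sum_{n\ge1}n\,\frac{n-1}{n+1}\,f_n\cdot g_n . \label{s2}
\end{equation}
This $S_2$ is the coherent state form of the results of [5,6]. At $r=\ell=1$ the displacement of the wall, up to a constant, is
\begin{equation}
\varphi=\sum_{n\neq0}\varphi_ne^{in\theta},\qquad
\varphi_n=\frac{2f_n}{n+1},\quad\varphi_{-n}=\frac{2g_n}{n+1}\quad(n\ge1).
\end{equation}
Then $DF=\frac12D(1+D)\varphi$ and $DG=\frac12D(1-D)\varphi$. We define
\begin{equation}
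L_k=\langle e^{ik\theta}(DF)^2\rangle,\quad \bar L_k=\langle e^{-ik\theta}(DG)^2\rangle,\quad
Q=\langle(D\varphi)^2\rangle,\quad p_k=\frac{k+2}{k(k+1)},
\end{equation}
with $p_0=p_{-1}=0$. Note that $L_0=\bar L_0$.

Now deform the circle by setting $\ell=1+\eta$ and $z_{k+1}=\delta_{k0}+\xi_k$ for $k\neq-1$, and similarly for $\bar z$. A shift of $\theta$ makes $\bar\xi_0=\xi_0$. Equations (\ref{var}) and (\ref{red}) give, to the order needed,
\begin{multline}
S=1+S_2+\tfrac12\eta^2-2\eta\xi_0+4L_0\xi_0+Q\eta\\
+2\sum_{k\ne0,-1}\big(\xi_k\bar\xi_k/p_k+L_k\xi_k+\bar L_k\bar\xi_k\big). \label{quad}
\end{multline}
The value $p_{-2}=0$ means that $Z_{-1}$ acts as a Lagrange multiplier. The stationary point is $\eta=2L_0$, $\xi_k=-p_k\bar L_k$, $\bar\xi_k=-p_kL_k$. Therefore
\begin{equation}
\boxed{\;S_4=2L_0(L_0+Q)-2\sum_kp_kL_k\bar L_k\;} \label{s4}
\end{equation}

For example, keep only $f_2$ and $g_2$. Then $L_0=\frac83f_2\cdot g_2$, $Q=-\frac{32}9f_2\cdot g_2$, $L_{-4}=4f_2^2$ and $L_4=\frac49g_2^2$. The $\bar L_k$ follow by exchanging $f$ and $g$. This gives
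\begin{equation}
S_4=-\tfrac{128}{27}U+\tfrac{704}{135}V,\qquad U=(f_2\cdot g_2)^2,\quad V=f_2^2g_2^2 . \label{enn}
\end{equation}
The static gauge provides an independent check. There the exchange of $h$ gives $\frac{1024}{81}U-\frac{512}{135}V$, and the quartic term of the length gives $-\frac{256}{81}U-\frac{128}{81}V$. The quartic term of the area, with power divergences at infinity dropped, gives $-\frac{128}9U+\frac{4288}{405}V$. The sum is (\ref{enn}).

We pass to the pre-exponential factor. As in Section 2, $\Sigma=B_0\av{S_\perp}$ at one loop. The nonzero propagators of (\ref{quad}) are
\begin{equation}
B_0\av{\xi_k\bar\xi_k}=p_k/2\ \ (k\neq0),\qquad B_0\av{\xi_0^2}=-1/4,\qquad B_0\av{\xi_0\eta}=-1/2 .
\end{equation}
Write $\Sigma=\sum_{n\ge1}\sigma_n\,\varphi_n\cdot\varphi_{-n}$. There are three contributions to $\sigma_n$.

(i) {\it Local terms.} The determinants and the Faddeev--Popov factors depend on the wall but not on $\phi$, and they are rotation invariant. Together with the cubic terms of (\ref{red}) they only shift the means of $r$ and $\ell$. By (\ref{s2}) these shifts add multiples of $n^2(n^2-1)$ and $n^2$.

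The Polchinski--Strominger term [13] is the Liouville action of $\ln\Omega$. Its bulk part is quartic in $\phi$, and its wall part is proportional to $\langle(\nabla\phi)^2\rangle$ at our order. The shift invariant counterterms of this dimension are $\langle(\partial_\theta\phi)^2\rangle$ and $\langle(\partial_r\phi)^2\rangle$. Since $\partial_r\phi=D^2\varphi$, all these terms have the form $b_2n^2+b_4n^4$. We use the sign $\simeq$ for equality up to such terms.

(ii) {\it The symmetric modes.} Applying $-\frac18\partial_r^2-\frac12\partial_r\partial_\ell$ to (\ref{s2}), we get
\begin{equation}
-\tfrac14n^2(2n-1)(n^2-1)+2n^3\simeq-\tfrac12n^5+\tfrac52n^3. \label{zero}
\end{equation}

(iii) {\it The modes $k\neq0$.} By (\ref{var}), at $\bar\xi=0$ the derivative $\partial S_\perp/\partial\bar\xi_k$ is $2\bar L_k$, where $G$ now depends on $\xi$. A small $\xi_k$ changes the harmonics of $F$ with $m>0$ by $\xi_k(DF)_{m-k}$. By (\ref{bc}) it then changes $(DG)_m$ by $-\mu(m)\xi_k(DF)_{m-k}$, where $\mu(m)=m(m-1)/(m+1)$. The negative harmonics of $G$ do not change. Hence
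\begin{equation}
\frac{\partial^2S_\perp}{\partial\xi_k\partial\bar\xi_k}=-4\sum_{m\ge1}\mu(m)\,(DF)_{m-k}\cdot(DG)_{k-m}.
\end{equation}
Since $(DF)_j\cdot(DG)_{-j}=-\frac14j^2(j+1)^2\varphi_j\cdot\varphi_{-j}$, the contribution to $\sigma_n$ is $\frac12n^2V_n$, where
\begin{equation}
V_n=\sum_{m=1}^{\Lambda}\mu(m)\big[(n+1)^2p_{m-n}+(n-1)^2p_{m+n}\big].
\end{equation}
For $j\ne0,-1$ and $m\neq j,j-1$ we have
\begin{equation}
\mu(m)p_{m-j}=1+\frac{2\mu(j)}{m-j}-\frac{\mu(j-1)}{m-j+1}+\frac{2(1-j)}{j(j+1)(m+1)} .
\end{equation}
With $H_n=1+\frac12+\dots+\frac1n$, the sum for $\Lambda\to\infty$ is
\begin{equation}
V_n=2(n^2+1)\Lambda+2(n^2-1)(H_\Lambda-H_n)+3n^3-4n^2-8n+10-\frac1n-\frac4{n^2}.
\end{equation}
The divergent terms are of the local form, as they must be. So is the change $2n^4$ in $\sigma_n$ caused by cutting off $k$ instead of $m$. Adding (\ref{zero}), we find
\begin{equation}
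\sigma_n\simeq n^5-\tfrac32n^3-\tfrac12n-2-n^2(n^2-1)H_n .
\end{equation}

It remains to fix $b_2$ and $b_4$. If only $f_1$ and $g_1$ are present, the tube is straight and merely tilted. Lorentz invariance then requires $P=P_0\Omega$. Thus $\sigma_1=-2$, which means $b_2+b_4=1$.

The remaining freedom is a multiple of $n^2(n^2-1)$. By (\ref{s2}) this is exactly the effect of a change of $R$, that is, of mass renormalization. We define the physical $R$ by $\sigma_2=0$, and keep $B_0=\pi\rho R^2$. The result, for every $d$, is
\begin{equation}
\boxed{\;\begin{gathered}\Sigma=\sum_{n\ge1}\frac{4\sigma_n}{(n+1)^2}\,f_n\cdot g_n,\\
\sigma_n=n^5-\tfrac32n^3+n^2-\tfrac12n-2-n^2(n^2-1)\big(H_n+\tfrac14\big).\end{gathered}\;} \label{sig}
\end{equation}
In particular $\sigma_3=58$ and $\sigma_4=380$.

As an application, let us average (\ref{main}) over the coherent amplitudes of a tube at low temperature $T$. For each polarization $4\av{f_2^2}=-6\av{f_1f_3}=\lambda=\pi^4T^4/30B_0$ and $\av{f_1f_2}=0$, and the same holds for $g$. At order $T^8$ the three relevant terms are
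\begin{equation}
\begin{gathered}
\tfrac12B_0^2\av{S_2^2}=\tfrac29NB_0^2\lambda^2,\qquad B_0\av{S_2\Sigma}=-\tfrac13NB_0\lambda^2,\\
-B_0\av{S_4}=\big(\tfrac1{135}N^2-\tfrac{10}{27}N\big)B_0\lambda^2 .
\end{gathered}
\end{equation}
The $T^8$ term of $P/P_0$ is therefore
\begin{equation}
\frac{(d-2)\pi^8}{4050}\,(RT)^8\Big[1-\frac{97-d}{30B_0}+O(B_0^{-2})\Big].
\end{equation}
The leading coefficient agrees with [5], and the bracket gives its first correction.

\section{The probability of fission at large amplitude}

We first take a running wave $f$ of arbitrary amplitude and shape, which meets a weak wave $g$. At $g=0$ the equations of Section 3 can be solved with $\ell=1$ and $F=f$. Put $w=e^{i\theta}$ and $Y=wDX$. Equation (\ref{wall}) together with $X=A+\bar A$ gives $dY=2w\,dA$. Differentiating $Y^2=-w^2$ gives $dw=-2Y\cdot dA$. With $z$ as the independent variable, this is a {\it linear} system:
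\begin{equation}
Y'=2wA',\qquad w'=-2Y\cdot A',\qquad A'=(1,-f'^2,f'). \label{lin}
\end{equation}
The wall follows a tractrix of the curve $A$, and the same linearization is known for the bicycle equation [14].

Solve (\ref{lin}) with $w=0$ and $Y=(0,-1,0)$ at $z=z_0$, and define $\bar A=A-Y/w$ up to a constant. In components,
\begin{equation}
\bar z(z)=\bar z_0-\int_{z_0}^zf'^2dz-\frac{Y^{\bar Z}}{w},\qquad G(z)=f(z)-\frac{Y_\perp}{w}. \label{out}
\end{equation}
The quantity $Y^2+w^2$ is conserved and vanishes. It follows that $DX=Y/w$, $(DX)^2=-1$ and $(D\bar A)^2=0$, and that (\ref{wall}) holds.

Near $z_0$ we have $z=z_0+w+\dots$ and $\bar z=\bar z_0+1/w+O(w)$, while $G$ is regular. So the center is $(z_0,\bar z_0)$, and $G$ is a power series in $1/(\bar z-\bar z_0)$, as the initial state requires. An imaginary shift of $\theta$ moves the contour to arbitrarily small $|w|$. Thus the solution exists at every amplitude.

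Since $\tilde F=0$, Eq.~(\ref{var}) shows that $S=1$ at $g=0$. The loop corrections are also independent of $f$ at $g=0$, because no product of the $f_n$ with $n\geq1$ is boost invariant. The term linear in $g$ is $-4\langle g\cdot DG\rangle$, again by (\ref{var}). We obtain
\begin{equation}
\boxed{\;\ln\frac P{P_0}=4B_0\mathop{\rm Res}_{z=z_0}\Big[g(\bar z(z))\cdot\frac{dG}{dz}\Big]+O(g)+O(B_0g^2).\;} \label{strong}
\end{equation}
The residue is exact in $f$. It is an entire function of the amplitude of $f$, so it sums the corresponding series completely. Equation (\ref{strong}) gives the leading change of the exponent for $g\ll1$, and has pre-exponential accuracy for $g\ll B_0^{-1/2}$.

As a check take one polarization, $f=f_2z^2$ and $g=g_6\bar z^6$. Then $\bar z=z^{-1}+\frac8{15}f_2^2z^3+\dots$ and $G=-\frac13f_2z^2+\frac{32}{315}f_2^3z^6+\dots$. The resulting term of $S$ is $\frac{128}{21}f_2^3g_6$. The terms $k=\pm4$ of (\ref{s4}) give the same value.

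In terms of $y=Y^Z$ and $\nu=Y_\perp-yf'$, the system (\ref{lin}) becomes $y'=2w$, $\nu'=-yf''$, $w''=-2f''\cdot\nu$. For a helical wave $f=a(\cos pz,\sin pz)$ this reduces to $w''''+p^2w''=4a^2p^4w$. With $\zeta=z-z_0$ the solution is
\begin{equation}
w=\frac{\beta_+^3\sinh\beta_-\zeta+\beta_-^3\sin\beta_+\zeta}{\beta_+\beta_-(\beta_+^2+\beta_-^2)},\qquad
\beta_\pm^2=\frac{p^2}2\big(\sqrt{1+16a^2}\pm1\big).
\end{equation}
All functions in (\ref{out}) are then elementary at any $a$.

Now let both waves have arbitrary amplitude, but let the motion vary on a length $1/\epsilon\gg1$. Around a given point of the world sheet choose the Lorentz frame in which the tangent plane is the $(x,t)$ plane. In this frame $f_1=g_1=0$ and $f_n,g_n=O(\epsilon^{n-1})$. The expansion (\ref{main}) thus becomes an expansion in $\epsilon$, however large the slopes of the tube are in the laboratory.

A state that is coherent in one frame is slightly squeezed in another. Such a difference changes the variances of $f_2$ and $g_2$ by $O(\epsilon^4/B_0)$. By (\ref{s2}) it changes $\ln P$ only by $O(B_0\epsilon^6,\epsilon^4)$. The same estimate holds for any state that differs from a coherent one by a finite number of quanta per mode at wavelengths of order $1/\epsilon$.

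Choose null tangent vectors $e,\bar e$ with $e\cdot\bar e=\frac12$. Let $q$ and $\bar q$ be the $ee$ and $\bar e\bar e$ components of the second fundamental form. Let $q'$ and $\bar q'$ be the corresponding components of its covariant derivative along $e$ and $\bar e$. In our frame $q=2f_2$ and $q'=6f_3$, and similarly for $g$. From (\ref{s2}), (\ref{enn}) and $\sigma_2=0$, the probability $P_{\rm inv}$ per unit invariant area is given by
\begin{equation}
\boxed{\;\ln\frac{P_{\rm inv}}{P_0}=-B_0\Big[\tfrac23\,q\cdot\bar q+\tfrac16\,q'\cdot\bar q'-\tfrac8{27}(q\cdot\bar q)^2+\tfrac{44}{135}\,q^2\bar q^2\Big],\;} \label{cov}
\end{equation}
with an error $O(B_0\epsilon^6,\epsilon^4,\epsilon^2/B_0)$.

Here we must check that our definition of the center is covariant to this order. The only possible defect is a shift of $z_0$ proportional to $f_1\cdot g_2$, with its mirror image for $\bar z_0$. Such a shift would add a term $f_1f_3g_2^2$ to $S_4$. For one polarization $\Omega=(1+f'g')^2$, and the bracket in (\ref{cov}) contains $-\frac{32}3f_1g_1f_2g_2-16f_1f_3g_2^2$. Equation (\ref{s4}) gives exactly the same two terms. So the shift is absent, and we have also tested the Lorentz invariance of (\ref{s4}).

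For example, let a straight tube rotate with angular velocity $\omega$; an earlier WKB estimate for this case is given in [15]. At a point moving with speed $v$ put $\varepsilon=\omega R/(1-v^2)$. The world sheet is a helicoid, with one normal direction, on which $q\bar q=-\varepsilon^2/4$ and $q'\bar q'=-v^2\varepsilon^4$. Hence
\begin{equation}
P_{\rm inv}=P_0\exp\Big\{B_0\Big[\frac{\varepsilon^2}6+\Big(\frac{v^2}6-\frac1{540}\Big)\varepsilon^4\Big]\Big\}.
\end{equation}
Rotation increases the probability, most strongly near the ends.

\section{The probability of tube fission at $n$ points}

For independent fissions the probability of breaking at $n$ spacelike separated points is $e^{-W}\prod dw(i)$. Here $dw=P\,dx\,dt$, and $W$ is the integral of $P$ over the union of the past light cones of the points [1,2]. In real time $z$ and $\bar z$ are exact null coordinates on the world sheet. The integration regions of [1] therefore keep their form at any amplitude, with $dw=\frac12P\,dz\,d\bar z$ and with the $P$ found above.

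The fissions are not strictly independent, since each hole is exposed to the waves reflected by the others. To leading order in $a^2$ and $1/B_0$, a hole acts as the normal ordered operator $\exp(-B_0S_2)$. For long waves and distant holes only its lowest term, $S_2=\frac23f''\cdot g''$, is needed. The propagator $-\ln(z-z')/4B_0$ of $F$ gives $\av{F''(z)F''(z')}=3/[2B_0(z-z')^4]$ for each polarization. The single and double contractions between two holes then give, in the dilute limit $P\ll1$,
\begin{gather}
dP(1,\dots,n)=e^{-W}\prod_idw(i)\prod_{i<j}C_{ij},\\
\ln C_{ij}=\frac{d-2}{(z_{ij}\bar z_{ij})^4}+\frac{2B_0}3\Big[\frac{g_i''\cdot g_j''}{z_{ij}^4}+\frac{f_i''\cdot f_j''}{\bar z_{ij}^4}\Big]+\dots
\end{gather}
Here $z_{ij}=z_i-z_j$ and $|z_{ij}|,|\bar z_{ij}|\gg1$. The first term is present even on an unexcited tube.

\section{Conclusion and outlook}

Equations (\ref{m2}), (\ref{m4}) and (\ref{msig}) replace the fission probability of [1] for radial oscillations. They include the reflection of the wave and the quartic term, and hold for any $\kappa R$. For bending oscillations, Eqs.~(\ref{s4}) and (\ref{sig}) give the complete first correction to the quadratic theory of [5,6], in terms of $P_0$, $\rho$ and $R$ only. Equations (\ref{strong}) and (\ref{cov}) hold at arbitrary amplitude.

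The walls have been taken to be pointlike, spinless and heavy, so for light quarks the formulas can only be indicative. As in the effective Lagrangian of [1], the radial field has no self-interaction and no linear coupling to the wall. The latter would give a term of first order in $a$, of the kind found in [8]. When both bending waves are strong and short, the action (\ref{red}) still applies, but we have not found its stationary point in closed form. We have also not studied whether other saddle points compete with it there.

\bigskip
\noindent{\bf REFERENCES}
\begin{itemize}
\item[1] E.V.~Gedalin, ``Inclusive spectra of hadrons created by color tube fission 1. Probability of tube fission'', preprint BGU PH-97/01 (1997).
\item[2] X.~Artru and G.~Mennessier, Nucl. Phys. {\bf B70}, 93 (1974).
\item[3] V.G.~Kiselev and K.G.~Selivanov, JETP Lett. {\bf 39}, 85 (1984); M.B.~Voloshin, Sov. J. Nucl. Phys. {\bf 42}, 644 (1985).
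\item[4] A.~Monin and M.B.~Voloshin, Phys. Rev. {\bf D78}, 065048 (2008), arXiv:0808.1693.
\item[5] A.~Monin and M.B.~Voloshin, Phys. Rev. {\bf D78}, 125029 (2008), arXiv:0809.5286.
\item[6] A.~Monin and M.B.~Voloshin, arXiv:0902.0407; Annals Phys. {\bf 325}, 16 (2010).
\item[7] E.~Carragher and J.~March-Russell, arXiv:2606.06668.
\item[8] E.~Keski-Vakkuri and P.~Kraus, Phys. Rev. {\bf D54}, 7407 (1996); O.~Janssen, M.~Kleban, M.~Mirbabayi and C.~Norton, arXiv:2611.14022.
\item[9] C.G.~Callan and S.~Coleman, Phys. Rev. {\bf D16}, 1762 (1977).
\item[10] V.A.~Rubakov, D.T.~Son and P.G.~Tinyakov, Phys. Lett. {\bf B287}, 342 (1992).
\item[11] S.~Dubovsky, R.~Flauger and V.~Gorbenko, JHEP {\bf 09}, 133 (2012); S.~Dubovsky, V.~Gorbenko and M.~Mirbabayi, JHEP {\bf 09}, 136 (2017); R.~Conti, S.~Negro and R.~Tateo, JHEP {\bf 02}, 085 (2019).
\item[12] A.~Chodos and C.B.~Thorn, Nucl. Phys. {\bf B72}, 509 (1974).
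\item[13] J.~Polchinski and A.~Strominger, Phys. Rev. Lett. {\bf 67}, 1681 (1991); S.~Hellerman, S.~Maeda, J.~Maltz and I.~Swanson, JHEP {\bf 09}, 183 (2014).
\item[14] R.L.~Foote, Rep. Math. Phys. {\bf 42}, 249 (1998); G.~Bor, M.~Levi, R.~Perline and S.~Tabachnikov, Int. Math. Res. Not. {\bf 2020}, 2698.
\item[15] K.S.~Gupta and C.~Rosenzweig, Phys. Rev. {\bf D50}, 3368 (1994), hep-ph/9402263.
\end{itemize}

\end{document}
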